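\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Sh}{Sh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Dimension of ending lamination spaces]{The dimension of ending lamination spaces of punctured surfaces}
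\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary of the curve graph of a surface of genus $g\ge 2$ with $p$ punctures has dimension at most $4g+p-6$. This disproves Gabai's dimension conjecture for every such surface with $p\ge 1$, and it determines the dimension in genus two.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of the boundary of a hyperbolic space often has an algebraic meaning. By a theorem of Bestvina and Mess~\cite{BM}, an infinite torsion-free word-hyperbolic group $G$ satisfies $\dim\partial G=\cd G-1$. Here $\dim$ is the covering dimension and $\cd$ is the cohomological dimension. Much less is known when a group acts coboundedly, but not properly, on a hyperbolic space.

A central example of such an action comes from surfaces. Let $S=S_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures, and let $\Mod(S)$ be its mapping class group. The vertices of the \emph{curve graph} of $S$ are the isotopy classes of essential non-peripheral simple closed curves, and its edges record disjointness. Masur and Minsky~\cite{MM} proved that this graph is hyperbolic. Klarreich~\cite{Kl} identified its boundary with the \emph{ending lamination space} $\EL(S)$. This is the space of filling projective measured laminations, with two laminations identified when they have the same support. It is metrizable, but it is not locally compact.

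\begin{example}
For the once-punctured torus, the curve graph (with the usual change in the definition of an edge) is the Farey graph, and $\EL(S)$ is the space of irrational numbers. Its dimension is $0$, and the virtual cohomological dimension $\vcd \Mod(S)$ is $1$.
\end{example}

\begin{example}
Hensel and Przytycki~\cite{HP} showed that $\EL(S_{0,5})$ is the N\"obeling curve. Gabai~\cite{Ga} then showed that $\EL(S_{0,p})$ is the N\"obeling space of dimension $p-4$. Since $\vcd\Mod(S_{0,p})=p-3$, the Bestvina--Mess formula holds for these surfaces too.
\end{example}

\begin{example}\label{ex:plane}
Let $\Sigma$ be a closed hyperbolic surface. In the Cayley graph of $\pi_1(\Sigma)$, cone off the cosets of the cyclic subgroup generated by a simple closed geodesic. The result is a hyperbolic graph whose boundary is a circle with a countable dense subset removed. Its dimension is $0$, although $\cd\pi_1(\Sigma)-1=1$.
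\end{example}

For $g,p\ge 1$, Gabai~\cite{Ga} proved that
\begin{align}\label{eq:gabai}
3g+p-4\le \dim \EL(S_{g,p})\le 4g+p-4,
\end{align}
and the same inequalities hold for closed surfaces of genus at least two. In the final section of~\cite{Ga} he conjectured the exact value, which is suggested by Alexander duality. The space $\PML(S)$ is a sphere of dimension $6g+2p-7$, and its non-filling part is modelled on the curve complex. For $g,p\ge 1$, Harer~\cite{Har} showed that the curve complex is homotopy equivalent to a wedge of spheres of dimension $2g+p-3$. \emph{Gabai's dimension conjecture} asserts that $\EL(S)$ has the dual dimension, which for every $S$ equals $\vcd\Mod(S)-1$. For $g,p\ge 1$ it therefore predicts
\begin{align}\label{eq:conj}
\dim\EL(S_{g,p})=4g+p-5.
\end{align}

Later work brought the upper bound into agreement with this prediction. Bestvina and Bromberg~\cite{BB} showed that the upper bound in \eqref{eq:gabai} also holds for the capacity dimension. Hamenst\"adt~\cite{Ham} and Durham, Minsky and Sisto~\cite{DMS2} constructed $\mathcal Z$-boundaries for mapping class groups, and Hamenst\"adt deduced that $\dim\EL(S)\le \vcd\Mod(S)-1$. This is the best previous bound that we know of.

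We show that punctured surfaces of higher genus behave like Example~\ref{ex:plane}.

\begin{thm}\label{thm:A}
Let $g\ge 2$ and $p\ge 0$. Then
\[\dim\EL(S_{g,p})\le 4g+p-6.\]
In particular, Gabai's conjecture \eqref{eq:conj} is false for all $g\ge2$ and $p\ge 1$.
\end{thm}

In genus two this bound equals the lower bound in \eqref{eq:gabai}.

\begin{cor}\label{cor:two}
For every $p\ge 0$ we have $\dim\EL(S_{2,p})=p+2$.
\end{cor}

For $p=0$, Theorem~\ref{thm:A} only recovers Hamenst\"adt's bound. For $g\ge 3$ we do not compute the exact dimension, and we do not decide the conjecture for closed surfaces.

\begin{conv}\label{conv:X}
Throughout, $X$ is the vertex set of a connected hyperbolic graph, with metric $d$ and basepoint $o$, and $\partial X$ has at least two points. A group $\Gamma$ acts on this graph with finitely many orbits of vertices. We assume that $\Gamma$ is of \emph{type $F$}, meaning that it has a finite simplicial classifying space. We write $Y$ for the universal cover of this space, and we fix a $\Gamma$-invariant ordering of the vertices of each simplex of $Y$, compatible with faces. Finally, $\rho:Y^0\to X$ is a $\Gamma$-equivariant map.
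\end{conv}

The proof uses uniform acyclicity, as does the method by which Kapovich and Lukyanenko~\cite{KL}, following Kapovich and Kleiner~\cite{KK}, obtained co-Hopficity for rank-one lattices. A closed subset of $\R^n$ with non-zero top-dimensional compactly supported cohomology is all of $\R^n$. Uniform acyclicity turns this into a coarse statement, by providing chain maps and chain homotopies with bounded error.

There is a similar heuristic for $\EL(S)$. By the Birman exact sequence, $\Mod(S_{g,1})$ is coarsely fibered by hyperbolic planes. A subset carrying a top-dimensional class should therefore contain entire planes. But each plane contains lifts of simple closed geodesics, and these have bounded image in the curve graph. So the top-dimensional classes of the group should be invisible on $\EL(S)$.

The proof makes this precise in three steps. First, we show that $Y$ is uniformly acyclic when sizes are measured in the curve graph rather than in $Y$. This uses the bicombing of Durham, Minsky and Sisto~\cite{DMS1}. Second, we prove a one-sided Bestvina--Mess theorem for non-proper actions (Theorem~\ref{thm:boundary}). It bounds the cohomological dimension of $\partial X$ using only those $\Gamma$-modules that are acyclic for elliptic subgroups of type $F$. As in~\cite{BM}, a cocycle on the boundary is extended inward along rays. Third, we show that with such coefficients every puncture, including the first, raises the cohomological dimension by at most one. With arbitrary coefficients the first puncture raises it by two. For this step the planes are replaced by the trees studied by Kent, Leininger and Schleimer~\cite{KLS}.

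Theorem~\ref{thm:A} suggests a corrected form of the conjecture.

\begin{prob}
Is $\dim \EL(S_{g,p})=4g+p-6$ for all $g\ge 3$ and $p\ge 0$?
\end{prob}

By~\cite{Ga}, the space $\EL(S_{2,p})$ is $(p+1)$-connected and locally $(p+1)$-connected. In view of Corollary~\ref{cor:two}, one may ask:

\begin{prob}
Is $\EL(S_{2,p})$ the N\"obeling space of dimension $p+2$?
\end{prob}

Our argument gives no control on Lebesgue numbers, so it does not improve the bound of~\cite{BB} on the asymptotic dimension.

\begin{prob}
For $g\ge2$, does the curve graph of $S_{g,p}$ have asymptotic dimension at most $4g+p-5$?
\end{prob}

\section{Geometric Objects}

\subsection{Shadows}
Write $|x|=d(o,x)$, and let $(x\cdot y)$ be the Gromov product based at $o$, extended to $X\cup\partial X$ as in \cite[Chapter III.H]{BH}. There is $\Delta\ge 0$ such that
\begin{align}\label{eq:hyp}
(x\cdot z)\ge \min\{(x\cdot y),(y\cdot z)\}-\Delta
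\end{align}
for all $x,y,z\in X\cup\partial X$, and likewise at any other basepoint. The space $\partial X$ is metrizable, and the sets
\[W(\xi,t)=\{\eta\in\partial X : (\xi\cdot\eta)\ge t\}\]
form a neighborhood basis at $\xi$.

\begin{defi}
For $x\in X$ and $L\ge 0$, the \emph{$L$-shadow} of $x$ is
\[\Sh_L(x)=\{\xi\in\partial X : (x\cdot \xi)\ge |x|-L\}.\]
\end{defi}

\begin{lemma}\label{lemma:choices}
After enlarging $\Delta$, we can make the following choices.
\begin{enumerate}
\item For each $x\in X$, a point $\zeta(x)\in\Sh_\Delta(x)$.
\item For each $\xi\in\partial X$ and each integer $t\ge 0$, a vertex $\ell_\xi(t)$ with $|\ell_\xi(t)|=t$ and $\xi\in\Sh_\Delta(\ell_\xi(t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix two distinct points of $\partial X$. Since there are finitely many orbits of vertices, there is $B$ such that for each $x$ some translate $\xi,\eta$ of this pair has $(\xi\cdot\eta)_x\le B$. By \eqref{eq:hyp}, one of the two points, say $\xi$, satisfies $(o\cdot\xi)_x\le B+\Delta$. The identity $(x\cdot y)_o+(o\cdot y)_x=|x|$ holds for vertices $y$. Letting $y\to\xi$, we find that $|x|-(x\cdot\xi)$ is bounded independently of $x$. This gives (1).

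For (2), take a vertex $y$ with $(y\cdot\xi)\ge t$. Let $\ell_\xi(t)$ be the vertex at distance $t$ from $o$ on a geodesic $[o,y]$, and apply \eqref{eq:hyp}.
\end{proof}

We extend $\zeta$ to $X\cup\partial X$ by setting $\zeta(\xi)=\xi$ on $\partial X$.

\begin{lemma}\label{lemma:shadows}
Let $x,y\in X$ and $\xi,\eta\in\partial X$.
\begin{enumerate}
\item If $d(x,y)\le s$, then $\Sh_\Delta(y)\subset \Sh_{2s+\Delta}(x)$.
\item If $\xi\in\Sh_L(x)$, then $\Sh_L(x)\subset W(\xi,|x|-L-\Delta)$.
\item If $(\xi\cdot\eta)\ge t$, then $\{\ell_\xi(t),\ell_\xi(t+1),\ell_\eta(t),\ell_\eta(t+1)\}$ has diameter at most $6\Delta+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $y$ by $x$ changes each of $|y|$ and $(y\cdot\xi)$ by at most $s$, which gives (1). Part (2) is \eqref{eq:hyp}. In (3), two applications of \eqref{eq:hyp} show that any two of the four vertices have Gromov product at least $t-3\Delta$. All four lie within $t+1$ of $o$, and the bound follows.
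\end{proof}

\subsection{Uniform acyclicity}
For a set $E$, let $T_q(E)$ be the free abelian group on the tuples $(x_0,\dots,x_q)$ of points of $E$, with the usual boundary operator. If $E$ is non-empty, this complex is acyclic: a reduced cycle is the boundary of its cone to any point. If $E$ is a metric space, we call a tuple \emph{$r$-small} when its diameter is at most $r$. The $r$-small tuples span a subcomplex $T^r_*(E)$.

For two maps $f,f':E\to E'$, the \emph{prism operator}
\[P(f,f')(x_0,\dots,x_q)=\sum_{i=0}^q(-1)^i(fx_0,\dots,fx_i,f'x_i,\dots,f'x_q)\]
satisfies $\partial P+P\partial=f'_\#-f_\#$.

Give $Y^0$ the edge metric $d_Y$. The ordering of vertices identifies the simplicial chain complex $C_*(Y)$ with a subcomplex of $T^1_*(Y^0)$. Since $Y/\Gamma$ is finite, $\rho$ is Lipschitz. Since $X/\Gamma$ is finite, the image of $\rho$ is coarsely dense. We say that a chain in $T_*(Y^0)$ \emph{lies over} $D\subset X$ if $\rho$ maps all of its vertices into $D$.

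\begin{defi}
The complex $Y$ is \emph{uniformly acyclic over $X$} if for all $q$ and $R$ there is $R'$ with the following property. For every $x\in X$, each reduced cycle in $C_q(Y)$ lying over the ball $B(x,R)$ bounds a chain in $C_{q+1}(Y)$ lying over $B(x,R')$.
\end{defi}

The preimage of a ball is usually unbounded in $Y$, so this does not follow from cocompactness. For mapping class groups we deduce it from the following result.

\begin{thm}[Durham--Minsky--Sisto \cite{DMS1}]\label{thm:combing}
The group $\Mod(S)$, with a word metric, admits a bounded bicombing by uniform hierarchy paths.
\end{thm}

Here \emph{bounded} means that two combing paths whose endpoints are close remain uniformly close at all times. Hierarchy paths project to uniform unparametrized quasi-geodesics in the curve graph, and by the Morse lemma these stay uniformly close to geodesics.

\begin{prop}\label{prop:acyclic}
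Let $X$ be the curve graph of $S_{g,p}$, where $g\ge 2$, and let $\Gamma$ be a finite-index subgroup of $\Mod(S_{g,p})$ of type $F$. Then $Y$ is uniformly acyclic over $X$.
\end{prop}
\begin{proof}
The space $Y^0$ is quasi-isometric to $\Mod(S_{g,p})$, and under this identification $\rho$ is at bounded distance from an orbit map. By Theorem~\ref{thm:combing} there are therefore a constant $B$ and sequences $c_{u,v}(0),c_{u,v}(1),\dots$ in $Y^0$, one for each pair $u,v\in Y^0$, such that:
\begin{enumerate}
\item $c_{u,v}(0)=u$, and $c_{u,v}(t)=v$ for large $t$;
\item $d_Y(c_{u,v}(t),c_{u',v}(t'))\le B$ whenever $d_Y(u,u')\le 1$ and $|t-t'|\le 1$;
\item each $\rho(c_{u,v}(t))$ is within $B$ of a geodesic from $\rho(u)$ to $\rho(v)$.
\end{enumerate}

The group $\Gamma$ acts freely on tuples, the subcomplex $C_*(Y)$ is spanned by an invariant set of tuples, and $Y$ is contractible. So the identity of $C_*(Y)$ extends, one degree at a time, to an equivariant chain map $b:T_*(Y^0)\to C_*(Y)$. There are finitely many orbits of $B$-small tuples in each degree. Hence, for each $q$, there is $B'$ such that $b$ sends a $B$-small tuple in degree $q+1$ to a chain within distance $B'$ of that tuple.

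Let $z\in C_q(Y)$ be a non-zero reduced cycle lying over $B(x,R)$. Choose a vertex $v$ of $z$ and set $f_t(u)=c_{u,v}(t)$. Take $N$ so large that $f_N$ sends all vertices of $z$ to $v$. The chain
\[w=\sum_{t=0}^{N-1}P(f_t,f_{t+1})z\]
satisfies $\partial w=(f_N)_\#z-z$. It is made of $B$-small tuples by (2), and it lies over $B(x,2R+B)$ by (3). The reduced cycle $(f_N)_\#z$ bounds a chain $w'\in T_{q+1}(\{v\})$. Then $b(w'-w)$ has boundary $b(z)=z$. It lies over $B(x,R')$ for some $R'$ depending only on $q$ and $R$.
\end{proof}

\subsection{Forgetting a puncture}
Let $g\ge 2$, and fix a torsion-free subgroup $\Gamma_0$ of finite index in $\Mod(S_{g,0})$. It is of type $F$ \cite{Iv}, and by Harer's theorem~\cite{Har}
\begin{align}\label{eq:harer}
\cd\Gamma_0=4g-5.
\end{align}
Let $\Gamma_j$ be the preimage of $\Gamma_0$ in the group of mapping classes of $S_{g,j}$ that fix every puncture. Forgetting the last puncture gives the Birman exact sequence
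\begin{align}\label{eq:birman}
1\to\pi_1(S_{g,j})\to\Gamma_{j+1}\to\Gamma_j\to 1.
\end{align}
Type $F$ is closed under extensions, so $\Gamma_j$ is a finite-index subgroup of $\Mod(S_{g,j})$ of type $F$.

\begin{defi}
A subgroup of $\Gamma_j$ is \emph{admissible} if it is of type $F$ and fixes the isotopy class of an oriented non-separating simple closed curve on $S_{g,j}$.
\end{defi}

The tree in the next lemma is a fiber of the forgetful map between curve complexes; see~\cite{Har,KLS}. We include a direct proof.

\begin{lemma}\label{lemma:tree}
Let $H<\Gamma_j$ be admissible, and let $H'$ be its preimage in $\Gamma_{j+1}$. Then $H'$ acts on a tree without inversions, with one orbit of vertices and one orbit of edges, and the stabilizers of a vertex and of an incident edge are admissible subgroups of $\Gamma_{j+1}$.
\end{lemma}
\begin{proof}
Put $\Sigma=S_{g,j}$, and let $c$ be an oriented non-separating curve whose class is fixed by $H$. Regard the last puncture of $S_{g,j+1}$ as a marked point $z\in\Sigma\setminus c$, and write $\pi=\pi_1(\Sigma,z)$. The natural map $\Gamma_{j+1}\to\Aut(\pi)$ is injective, and it carries the kernel of \eqref{eq:birman} onto the inner automorphisms \cite[Chapters 4 and 8]{FM}.

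Let $\mathcal T$ be the tree dual to the lifts of $c$ in the universal cover of $\Sigma$. Consider the group of all lifts of homeomorphisms of $\Sigma$ that preserve the oriented curve $c$ and represent elements of $H$. This group acts on $\mathcal T$, and without inversions because it preserves the co-orientation of the lifts of $c$. It also acts on the deck group $\pi$ by conjugation, and its image in $\Aut(\pi)$ is $H'$. A lift that centralizes $\pi$ preserves each lift of $c$, since these have distinct stabilizers in $\pi$. So the action on $\mathcal T$ descends to $H'$.

Since $c$ is non-separating, $\pi$ is transitive on the vertices and on the edges of $\mathcal T$. Let $v$ be the complementary region containing the base lift $\tilde z$ of $z$, and let $e$ be an edge at $v$. By transitivity, the stabilizers $H'_v$ and $H'_e$ both map onto $H$. The kernels are $\pi_1(\Sigma\setminus c)$ and $\Z$, respectively. Hence both stabilizers are of type $F$.

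An element of $H'_v$ is represented by a lift $\tilde f$ as above that preserves the region $v$. After an isotopy of $f$ supported in $\Sigma\setminus c$, we may assume that $\tilde f(\tilde z)=\tilde z$. This does not change the induced automorphism of $\pi$. Now $f$ fixes $z$, preserves the oriented curve $c$, and represents the given element of $\Gamma_{j+1}$. So $H'_v$ fixes the class of $c$ in $S_{g,j+1}$, and so does its subgroup $H'_e$.
\end{proof}

\section{Cohomology with Controlled Support}

This section uses only Convention~\ref{conv:X}. Cochains are integer-valued and may have infinite support. The coboundary operator is denoted by $\delta$.

\begin{defi}
A $\Z\Gamma$-module $M$ is \emph{$X$-acyclic} if $H^q(H;M)=0$ for every $q>0$ and every subgroup $H<\Gamma$ of type $F$ that fixes a vertex of $X$.
\end{defi}

A cochain on $Y$ is \emph{supported over} $D\subset X$ if it vanishes on each simplex whose first vertex is not in $\rho^{-1}(D)$. We write $N_R(D)$ for the closed $R$-neighborhood of $D$.

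\begin{lemma}\label{lemma:control}
Let $q\ge 1$, and suppose that $H^q(\Gamma;M)=0$ for every $X$-acyclic module $M$. Then there is $C_0$ such that, for every $D\subset X$, each $q$-cocycle on $Y$ supported over $D$ is the coboundary of a cochain supported over $N_{C_0}(D)$.
\end{lemma}
\begin{proof}
Suppose not. Then for each $i\ge 1$ there is a cocycle $\psi_i$, supported over some set $D_i$, that has no primitive supported over $N_i(D_i)$.

Let $M$ be the group of sequences $u=(u_i)$ of functions $u_i:\Gamma\to\Z$ for which there is an $R$, independent of $i$, such that
\[u_i(\gamma)=0\quad\text{whenever}\quad d(\gamma o,D_i)>R.\]
Replacing $o$ by another vertex does not change $M$. Hence the formula $(h u)_i(\gamma)=u_i(\gamma h)$ makes $M$ a $\Z\Gamma$-module.

We claim that $M$ is $X$-acyclic. Let $H$ be a subgroup of type $F$ fixing a vertex $x$. Let $M_R$ consist of the sequences with $u_i(\gamma)=0$ whenever $d(\gamma x,D_i)>R$. Each set $\{\gamma : d(\gamma x,D_i)\le R\}$ is a union of cosets $\gamma H$. So $M_R$ is an $H$-submodule, isomorphic to a product of copies of the coinduced module $\Z^H$. By Shapiro's lemma its cohomology vanishes in positive degrees. Now $M$ is the increasing union of the $M_R$, and the cohomology of a group of type $F$ commutes with direct limits \cite[Chapter VIII.4]{Br}. This proves the claim.

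A sequence $(\alpha_i)$ of $k$-cochains on $Y$ defines an equivariant homomorphism $C_k(Y)\to\prod_i\Z^\Gamma$. It sends a simplex $\sigma$ to the sequence of functions $\gamma\mapsto\alpha_i(\gamma\sigma)$. Every equivariant homomorphism arises in this way, and the correspondence commutes with $\delta$. Since $Y/\Gamma$ is finite, the homomorphism takes values in $M$ exactly when there is $R$ such that each $\alpha_i$ is supported over $N_R(D_i)$.

Thus $(\psi_i)$ is a cocycle in $\Hom_\Gamma(C_*(Y),M)$. By hypothesis it is a coboundary. So there is a single $R$ such that each $\psi_i$ has a primitive supported over $N_R(D_i)$. Taking $i\ge R$ gives a contradiction.
\end{proof}

We next transfer this statement from $Y$ to $X$, using chain homotopies with bounded error as in \cite{KK} and \cite[Section 3]{KL}. A cochain on $T^r_*(X)$ is \emph{supported in} $D$ if it vanishes on each tuple whose first entry is not in $D$.

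\begin{lemma}\label{lemma:transfer}
Assume the hypothesis of Lemma~\ref{lemma:control}, and let $Y$ be uniformly acyclic over $X$. For every $r$ there are $r'\ge r$ and $C$ with the following property. If $\psi$ is a $q$-cocycle on $T^{r'}_*(X)$ supported in $D$, then its restriction to $T^r_*(X)$ is the coboundary of a cochain supported in $N_C(D)$.
\end{lemma}
\begin{proof}
The map $\rho$ induces a chain map $\rho_\#:C_*(Y)\to T^{r_1}_*(X)$ for some $r_1$.

We first construct an augmentation-preserving chain map $s:T^r_k(X)\to C_k(Y)$ for $k\le q$. In degree $0$, send $x$ to a vertex whose image under $\rho$ is uniformly close to $x$. Inductively, let $s(\sigma)$ be the filling of $s(\partial\sigma)$ provided by uniform acyclicity over $X$. There is then a constant $R$ such that $s(x_0,\dots,x_k)$ lies over $B(x_0,R)$ for all $k\le q$.

Next we define $h:T^r_k(X)\to T_{k+1}(X)$ for $k\le q$. For $\sigma=(x_0,\dots,x_k)$, let $h(\sigma)$ be the cone to $x_0$ of $\sigma-\rho_\#s\sigma-h\partial\sigma$, which by induction is a reduced cycle. Then
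\[\partial h+h\partial=\mathrm{id}-\rho_\#s.\]
There is also a constant $R_1$ such that all entries of $h(\sigma)$ lie in $B(x_0,R_1)$.

Put $r'=\max\{r,r_1,2R_1\}$, and let $\psi$ be as in the statement. The cocycle $\psi\rho_\#$ on $Y$ is supported over $D$. By Lemma~\ref{lemma:control}, it equals $\delta\beta_0$ for some $\beta_0$ supported over $N_{C_0}(D)$. For $\sigma\in T^r_q(X)$ we obtain
\[\psi(\sigma)=\psi(\rho_\#s\sigma)+\psi(h\partial\sigma)+\psi(\partial h\sigma)=\beta_0(s\partial\sigma)+\psi(h\partial\sigma).\]
So $\beta_0s+\psi h$ is a primitive. It is supported in $N_C(D)$, where $C=\max\{C_0+R,R_1\}$.
\end{proof}

We compute the \v{C}ech cohomology of a pair $(\partial X,A)$ with Alexander--Spanier cochains; see \cite{Do2} and \cite[Chapter 6]{Sp}. Given an open cover $\U$ of $\partial X$, call a tuple \emph{$\U$-small} if it lies in a member of $\U$. A class in $\check H^k(\partial X,A;\Z)$ is represented by a function $\phi:(\partial X)^{k+1}\to\Z$ such that, for some $\U$, the coboundary $\delta\phi$ vanishes on $\U$-small tuples and $\phi$ vanishes on $\U$-small tuples in $A$. The class is zero if there are a function $\kappa$ and an open cover $\V$ such that $\delta\kappa=\phi$ on $\V$-small tuples and $\kappa=0$ on $\V$-small tuples in $A$.

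\begin{lemma}\label{lemma:rep}
Every class in $\check H^k(\partial X,A;\Z)$ has a representative $(\phi,\U)$ such that $\phi$ vanishes on all tuples in each member of $\U$ that meets $A$.
\end{lemma}
\begin{proof}
Start with any representative $(\phi_0,\U_0)$. Since $\partial X$ is paracompact, there is an open cover $\U$ such that the star of each member lies in a member of $\U_0$. Define $\lambda:\partial X\to\partial X$ as follows. If $\xi\notin A$ and some member of $\U$ contains $\xi$ and meets $A$, let $\lambda(\xi)$ be a point of $A$ in such a member. Otherwise let $\lambda(\xi)=\xi$.

For each $U\in\U$, the set $U\cup\lambda(U)$ lies in a member of $\U_0$. If $U$ meets $A$, then $\lambda(U)\subset A$. So $\phi=\phi_0\lambda_\#$ has the required property. On $\U$-small tuples, $\phi-\phi_0$ is the coboundary of $\phi_0P(\mathrm{id},\lambda)$, and the latter vanishes on $\U$-small tuples in $A$.
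\end{proof}

\begin{thm}[Vanishing at infinity]\label{thm:boundary}
Let $Y$ be uniformly acyclic over $X$, and let $k\ge 1$. Suppose that $H^{k+1}(\Gamma;M)=0$ for every $X$-acyclic module $M$. Then $\check H^k(\partial X,A;\Z)=0$ for every closed subset $A\subset\partial X$.
\end{thm}
\begin{proof}
Represent a given class by $(\phi,\U)$ as in Lemma~\ref{lemma:rep}. Set $r=6\Delta+2$, and take $r'$ and $C$ from Lemma~\ref{lemma:transfer} with $q=k+1$. Put
\[C'=C+r',\qquad L=2C'+\Delta.\]
By Lemma~\ref{lemma:shadows}(1), for $x,y\in X$ we have
\begin{align}\label{eq:near}
d(x,y)\le C'\quad\Longrightarrow\quad\Sh_\Delta(y)\subset\Sh_L(x).
\end{align}
We will extend $\phi$ inward, correct the extension so that it is a cocycle, and then contract along the sequences $\ell_\xi$.

\medskip\noindent\emph{Step 1: Extension.}
Let $O$ be the union of $\partial X$ with the set of those $x\in X$ for which $|x|>C'$ and $\Sh_L(x)$ lies in a member of $\U$. Let $\chi$ be the indicator function of $O$. For tuples in $X\cup\partial X$, define
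\[\theta(y_0,\dots,y_k)=\chi(y_0)\,\phi(\zeta y_0,\dots,\zeta y_k).\]
Then
\begin{align*}
\delta\theta(y_0,\dots,y_{k+1})={}&(\chi(y_1)-\chi(y_0))\,\phi(\zeta y_1,\dots,\zeta y_{k+1})\\
&+\chi(y_0)\,\delta\phi(\zeta y_0,\dots,\zeta y_{k+1}).
\end{align*}
Let $D$ be the set of first entries of the $r'$-small tuples in $X$ on which $\delta\theta\ne0$, and consider such a tuple. If $y_0\in O$, then by \eqref{eq:near} all the points $\zeta y_i$ lie in one member of $\U$. So the second term above is zero in every case, and the first term must be non-zero.

It follows that exactly one of $y_0,y_1$ belongs to $O$; call it $x$. The shadow $\Sh_L(x)$ contains all the $\zeta y_i$, and $\phi(\zeta y_1,\dots,\zeta y_{k+1})\ne 0$. By our choice of $\phi$, a member of $\U$ containing this shadow is disjoint from $A$.

Hence each point of $E=N_C(D)$ is within $C'$ of a vertex $x\in O$ with $\Sh_L(x)\cap A=\emptyset$, and also within $C'$ of a vertex outside $O$. In particular:
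\begin{enumerate}
\item[(a)] $o\notin E$, since every vertex $x\in O$ has $|x|>C'$;
\item[(b)] $\ell_a(t)\notin E$ for all $a\in A$ and all $t$, by \eqref{eq:near};
\item[(c)] a vertex $y$ with $B(y,C')\subset O$ is not in $E$.
\end{enumerate}

\medskip\noindent\emph{Step 2: Correction.}
The restriction of $\delta\theta$ to $T_*^{r'}(X)$ is a cocycle supported in $D$. By Lemma~\ref{lemma:transfer}, there is a cochain $\beta$ on $T^r_*(X)$, supported in $E$, with $\delta\beta=\delta\theta$ on $r$-small tuples. Extend $\beta$ by zero to all other tuples in $X\cup\partial X$, and put $\omega=\theta-\beta$. Then
\begin{align}\label{eq:inner}
\delta\omega=0\quad\text{on $r$-small tuples in $X$}.
\end{align}
Moreover, $\omega=\phi$ on tuples in $\partial X$, and $\omega(o,\dots,o)=0$ by (a).

\medskip\noindent\emph{Step 3: The region near infinity.}
For $\xi\in\partial X$, choose $U_\xi\in\U$ containing $\xi$. Choose an integer $t_\xi>2C'$ so large that
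\[W(\xi,t_\xi-C'-L-2\Delta)\subset U_\xi.\]
Let $V_\xi$ be an open neighborhood of $\xi$ contained in $W(\xi,t_\xi+\Delta)$, and set
\[F_\xi=V_\xi\cup\{\ell_\eta(t) : \eta\in V_\xi,\ t\ge t_\xi\}.\]

Let $y=\ell_\eta(t)$ be a vertex of $F_\xi$, and let $x\in B(y,C')$. Then $|x|\ge t_\xi-C'>C'$, and $\eta\in\Sh_L(x)$ by \eqref{eq:near}. Lemma~\ref{lemma:shadows}(2) and \eqref{eq:hyp} now give $\Sh_L(x)\subset U_\xi$. So $x\in O$. Together with (c), this shows that
\[F_\xi\subset O\setminus E,\qquad \zeta(F_\xi)\subset U_\xi.\]
Consequently,
\begin{align}\label{eq:outer}
\omega=\phi\,\zeta_\#\quad\text{and}\quad\delta\omega=0\quad\text{on tuples in $F_\xi$}.
\end{align}

\medskip\noindent\emph{Step 4: Contraction.}
Let $\V=\{V_i\}$ be a locally finite open cover of $\partial X$ refining $\{V_\xi\}$, say with $V_i\subset V_{\xi_i}$. Write $t_i=t_{\xi_i}$, and put $\tau(\eta)=\max\{t_i : \eta\in V_i\}$. For each integer $t\ge0$, define $f_t:\partial X\to X\cup\partial X$ by
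\[f_t(\eta)=\begin{cases}\ell_\eta(t)&\text{if }t\le\tau(\eta),\\ \eta&\text{if }t>\tau(\eta).\end{cases}\]
Write $P_t=P(f_t,f_{t+1})$ and $P_\infty=P(\mathrm{id},\mathrm{id})$.

Let $\sigma$ be a tuple in $V_i$. Any two of its entries have Gromov product at least $t_i$. Therefore:
\begin{itemize}
\item for $t<t_i$, the chain $P_t\sigma$ consists of $r$-small tuples in $X$, by Lemma~\ref{lemma:shadows}(3);
\item for $t_i\le t\le\infty$, the chain $P_t\sigma$ consists of tuples in $F_{\xi_i}$.
\end{itemize}
By \eqref{eq:inner} and \eqref{eq:outer}, $\omega(\partial P_t\sigma)=0$ for every $t\le\infty$ when $\sigma$ has degree $k$.

For a tuple $\sigma$ of degree $k-1$ in $\partial X$, define
\[\kappa(\sigma)=\sum_{t=0}^\infty\omega(P_t\sigma-P_\infty\sigma).\]
The sum is finite, because $f_t$ fixes the entries of $\sigma$ for large $t$. For a $\V$-small tuple $\sigma$ of degree $k$, the prism identity gives
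\[\kappa(\partial\sigma)=\sum_{t=0}^\infty\omega\big((f_{t+1})_\#\sigma-(f_t)_\#\sigma\big)=\omega(\sigma)-\omega(o,\dots,o)=\phi(\sigma).\]
Thus $\delta\kappa=\phi$ on $\V$-small tuples.

It remains to check that $\kappa(\sigma)=0$ when $\sigma$ lies in $V_i\cap A$. Let $(y_0,\dots,y_k)$ be a tuple occurring in $P_t\sigma$. If $t_i\le t\le\infty$, then $\omega$ vanishes on this tuple by \eqref{eq:outer}, since $U_{\xi_i}$ meets $A$.

Suppose that $t<t_i$. Then $y_0=\ell_a(t)$ for some $a\in A$, so $\beta$ vanishes on the tuple by (b). If $y_0\notin O$, then $\theta$ vanishes on it by definition. If $y_0\in O$, then $\Sh_L(y_0)$ contains $a$ and all the $\zeta y_j$, by \eqref{eq:near}. These points therefore lie in a member of $\U$ that meets $A$, and again $\theta$ vanishes. Hence $\kappa(\sigma)=0$, and the class of $\phi$ is zero.
\end{proof}

To pass from cohomology to covering dimension, we use the following classical result.

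\begin{thm}[Alexandroff, Dowker; see \cite{Do1} and the appendix of \cite{Na}]\label{thm:alex}
If $Z$ is a metrizable space of finite covering dimension $k\ge 1$, then $\check H^k(Z,A;\Z)\ne 0$ for some closed subset $A\subset Z$.
\end{thm}

\section{Main Result}

Fix $g\ge 2$ and $p\ge 0$. Let $X$ be the curve graph of $S_{g,p}$, and let $\Gamma=\Gamma_p$. These satisfy Convention~\ref{conv:X}, and $\partial X\cong\EL(S_{g,p})$ by~\cite{MM,Kl}.

\begin{prop}\label{prop:vanish}
If $M$ is an $X$-acyclic $\Z\Gamma$-module, then $H^q(\Gamma;M)=0$ for all $q>4g+p-5$.
\end{prop}
\begin{proof}
For $0\le j\le p$ and $H<\Gamma_j$, write $\widehat H$ for the preimage of $H$ in $\Gamma$. We claim that if $H$ is admissible, then
\begin{align}\label{eq:claim}
H^q(\widehat H;M)=0\quad\text{for all } q>p-j.
\end{align}

We argue by downward induction on $j$. If $j=p$, then $\widehat H=H$ is of type $F$ and fixes a vertex of $X$. So \eqref{eq:claim} holds because $M$ is $X$-acyclic.

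Let $j<p$. The group $\widehat H$ acts, through its quotient $H'<\Gamma_{j+1}$, on the tree of Lemma~\ref{lemma:tree}. The vertex and edge stabilizers are the preimages $\widehat{H'_v}$ and $\widehat{H'_e}$ of admissible subgroups of $\Gamma_{j+1}$. The Mayer--Vietoris sequence of this action \cite[Chapter VII.9]{Br} contains the exact segment
\[H^{q-1}(\widehat{H'_e};M)\to H^q(\widehat H;M)\to H^q(\widehat{H'_v};M).\]
If $q>p-j$, then both outer terms vanish by induction. This proves \eqref{eq:claim}.

The trivial subgroup of $\Gamma_0$ is admissible, and its preimage is the kernel $N$ of $\Gamma\to\Gamma_0$. So $H^b(N;M)=0$ for $b>p$. Consider the Lyndon--Hochschild--Serre spectral sequence
\[E_2^{a,b}=H^a(\Gamma_0;H^b(N;M))\Longrightarrow H^{a+b}(\Gamma;M).\]
Its terms vanish for $b>p$, and by \eqref{eq:harer} they also vanish for $a>4g-5$. The proposition follows.
\end{proof}

\begin{thm}[Dimension of $\EL(S)$]
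Let $g\ge2$ and $p\ge 0$. For every closed subset $A\subset\EL(S_{g,p})$ and every $k\ge 4g+p-5$, we have
\[\check H^k(\EL(S_{g,p}),A;\Z)=0.\]
Moreover, $\dim\EL(S_{g,p})\le 4g+p-6$, with equality when $g=2$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:acyclic}, $Y$ is uniformly acyclic over $X$. If $k\ge 4g+p-5$, then Proposition~\ref{prop:vanish} gives $H^{k+1}(\Gamma;M)=0$ for every $X$-acyclic module $M$. The first assertion now follows from Theorem~\ref{thm:boundary}.

The space $\EL(S_{g,p})$ is metrizable, and it is finite-dimensional by Gabai's upper bound in \eqref{eq:gabai}. By Theorem~\ref{thm:alex} and the first assertion, its dimension is less than $4g+p-5$. This proves Theorem~\ref{thm:A}.

For $g=2$, the upper bound $4g+p-6$ and Gabai's lower bound $3g+p-4$ are both equal to $p+2$. This proves Corollary~\ref{cor:two}.
\end{proof}

\begin{remark}
The kernel $N$ in Proposition~\ref{prop:vanish} is the pure braid group on $p$ strands of the closed surface of genus $g$. For $p\ge1$ it has cohomological dimension $p+1$, whereas its cohomology with $X$-acyclic coefficients vanishes above degree $p$. This accounts for the difference between Theorem~\ref{thm:A} and \eqref{eq:conj}. The saving comes from the closed surface group in the first Birman sequence. It has no counterpart in genus zero or one, where all the Birman kernels are free.
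\end{remark}

\end{document}
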